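\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Irreducible shapes and surjective pistols]{Irreducible shapes and surjective pistols over an arbitrary Ferrers diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Genocchi numbers; $k$-shapes; skew-linked partitions; surjective pistols}

\begin{document}

\begin{abstract}
Bigeni matched irreducible $k$-shapes with surjective pistols, and free $k$-sites with fixed points. We extend this theorem from the staircase to every Ferrers diagram, with a bijection that also controls the size of a shape, its number of corners at each site, and conjugation. This gives an explicit formula for the $t$-analogue $P_k(t)$ of the Genocchi numbers introduced by Hivert and Mallet. We deduce that $P_k(t)$ is monic of degree $\lfloor k(k-1)(2k-3)/6\rfloor$ and that its coefficients are asymptotically normal, and we count the self-conjugate irreducible $k$-shapes.
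\end{abstract}

\maketitle

\section{Introduction}

The $k$-shapes of Lam, Lapointe, Morse and Shimozono \cite{LLMS} interpolate between $k$-cores and $(k+1)$-cores, and govern the branching of $k$-Schur functions. Hivert and Mallet \cite{HM} reduced their enumeration to that of the finite set $IS_k$ of irreducible $k$-shapes, that is, to the polynomial
$$P_k(t)=\sum_{\lambda\in IS_k}t^{|\partial^k(\lambda)|},$$
where $\partial^k(\lambda)$ is the set of cells of hook length at most $k$. They conjectured that the values $P_k(1)=1,1,3,17,155,\dots$ are the Genocchi numbers $G_{2k}$, and observed that this analogue of $G_{2k}$ seemed to be unknown. Bigeni \cite{Big} proved the conjecture, and a refinement due to Mallet, by a bijection with the surjective pistols of Dumont \cite{Dum} under which free $k$-sites correspond to fixed points. That bijection is a recursive procedure which lifts columns. It comes with no closed expression for the size of the shape, and no description of conjugation.

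In this paper we attach to every Ferrers diagram $\nu$ a family of \emph{$\nu$-shapes}. The $k$-shapes correspond to the staircase, and every skew partition whose row lengths and column heights are partitions is a $\nu$-shape for some $\nu$. Our main result, Theorem \ref{main}, is a direct bijection between surjective pistols and irreducible shapes for every $\nu$. It contains Bigeni's theorem, and it also keeps track of the size, the corners and conjugation. For the staircase it gives
\begin{equation}\label{Pk}
P_k(t)=\sum_w t^{baj(w)-inv(w)},
\end{equation}
where $w$ runs over the cycles on $\{1,\dots,2k\}$ whose descents all go from an even letter to an odd one, and $baj$, $inv$ are the elementary statistics \eqref{bajinv}. We do not obtain a recursion of Gandhi type for $P_k(t)$, but we do determine its leading term and the limit law of its coefficients.

Several ingredients have a history. Skew-linked partitions, and integer matrices with prescribed margins related to them, were studied by Chen \cite{Chen}, with whose work Lemmas \ref{Dshape}--\ref{Donto} should be compared. Chueluecha and Morse \cite{CM} recently connected the Genocchi numbers with Catalan functions attached to skew-linked diagrams. The cycles in \eqref{Pk} come from the work of Lazar and Wachs \cite{LW} on Ferrers graphs and hyperplane arrangements; they were counted by Lin and Yan \cite{LY} and by Pan and Zeng \cite{PZ}. Lemma \ref{normal} is an affine counterpart of the labelling of regions of a Ferrers graph arrangement by permutations with parity restrictions, for which see \cite{YFFL}. The statistic $baj-inv$ is a bipartite version of the one in \cite{SW,Zab}.

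Section \ref{sec:def} contains the definitions and the main theorem. In Section \ref{sec:conf} we encode shapes by configurations of real numbers, and in Section \ref{sec:proof} we use this encoding to prove the theorem. Section \ref{sec:ext} gives four applications: the joint distribution of the corners, the number of self-conjugate irreducible $k$-shapes, the degree of $P_k(t)$, and the limit law.

\section{Definitions and main result}\label{sec:def}

\subsection{Surjective pistols and cycles}

We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. Fix a nonempty partition $\nu$, seen as the set of pairs $(u,v)$ with $1\le v\le\nu_u$. Its border is a lattice path $(u_a,v_a)_{0\le a\le n}$ from $(0,\nu_1)$ to $(\nu'_1,0)$. Let $O$ be the set of $a\in[n]$ with $u_a=u_{a-1}+1$, and let $E=[n]\setminus O$. Then $1\in O$, $n\in E$, and
$$u_a=|O\cap[a]|,\qquad v_a=|E\setminus[a]|.$$
A pair of positive integers $(u,v)$ lies in $\nu$ if and only if $u\le u_a$ and $v\le v_a$ for some $a$. The elements of $[n-1]$ are the \emph{sites}. A site $a$ is \emph{outer} if $a\in O$ and $a+1\in E$, that is, if $(u_a,v_a)$ is a maximal element of $\nu$. We put
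$$\Gamma=\{(a,b)\in O\times E: a<b\}.$$
For the staircase $\delta_k=(k,k-1,\dots,1)$ we have $n=2k$, the sets $O$ and $E$ consist of the odd and the even letters, and
$$(u_{2i-1},v_{2i-1})=(i,k+1-i),\qquad (u_{2i},v_{2i})=(i,k-i).$$

\begin{defi}
A \emph{surjective $\nu$-pistol} is a surjection $g:\{2,\dots,n\}\to O$ with $g(b)<b$ for all $b$. They form the set $SP(\nu)$. A \emph{fixed point} of $g$ is an outer site $a$ with $g(a+1)=a$.
\end{defi}

Let $\nu=\delta_k$ with $k\ge2$. Then $g(2k)=2k-1$, and the rule $f(j)=2k-1-g(2k-j)$ identifies $SP(\delta_k)$ with the usual set $SP_{k-1}$ of surjections $f:[2k-2]\to\{2,4,\dots,2k-2\}$ with $f(j)\ge j$. The sites $1$ and $2k-1$ are always fixed. For $i\in[k-2]$, the site $2(k-i)-1$ is fixed if and only if $f(2i)=2i$.

\begin{defi}
A \emph{cycle} is a permutation $w=w_1\cdots w_n$ of $[n]$ with $w_1=1$, read cyclically. It is a \emph{$\nu$-cycle} if every letter of $O$ is followed by a larger letter and every letter of $E$ is preceded by a smaller one. Equivalently, every descent, including $w_nw_1$, goes from $E$ to $O$. The $\nu$-cycles form the set $EC(\nu)$.
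\end{defi}

For $a<b$, let $\chi_{ab}(w)=1$ if $b$ is to the left of $a$ in $w_1\cdots w_n$, and $\chi_{ab}(w)=0$ otherwise. Put
\begin{equation}\label{bajinv}
baj(w)=\sum_{a=1}^{n-1}u_av_a\,\chi_{a,a+1}(w),\qquad inv(w)=\sum_{(a,b)\in\Gamma}\chi_{ab}(w).
\end{equation}
For a site $a$, let $\kappa_a(w)$ be the number of steps from a letter $>a$ to a letter $\le a$ that one makes when going along the cycle from $a$ to $a+1$. Write $\bar a=n+1-a$. The \emph{mirror} $\bar w$ of a word or a cycle is obtained by reversing it and replacing each $a$ by $\bar a$. The mirror of a $\nu$-cycle is a $\nu'$-cycle.

\subsection{Skew partitions, $k$-shapes, $\nu$-shapes}

The cell $(i,j)$ of a diagram lies in the $i$-th row from the bottom and the $j$-th column from the left. A skew partition $s=\lambda/\mu$, possibly empty, is \emph{skew-linked} if its row lengths $r_i=\lambda_i-\mu_i$ ($i\le\lambda'_1$) and its column heights $c_j=\lambda'_j-\mu'_j$ ($j\le\lambda_1$) are positive and weakly decreasing. The \emph{type} of a cell $(i,j)$ of $\lambda$ is $(r_i,c_j)$. In the notation of \cite{HM,Big}, the cells of $s$ of type $(u,v)$ form the set $H_u\cap V_v$. A \emph{corner} is a cell of $s$ which is the lowest of its column and the leftmost of its row in $s$. A partition $\lambda$ is a \emph{$k$-shape} if $\partial^k(\lambda)$ is skew-linked.

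\begin{defi}
A \emph{$\nu$-shape} is a skew-linked partition $s=\lambda/\mu$ such that $(u,v)\in\nu$ for the type $(u,v)$ of each cell of $s$, and $(u+1,v+1)\notin\nu$ for the type $(u,v)$ of each cell of $\mu$.
\end{defi}

\begin{lem}\label{stair}
The $\delta_k$-shapes are the skew partitions $\partial^k(\lambda)$, where $\lambda$ is a $k$-shape. Every skew-linked partition is a $\nu$-shape for some $\nu$.
\end{lem}

\begin{proof}
Let $s=\lambda/\mu$ be skew-linked and nonempty. A cell of $s$ of type $(u,v)$ has hook length at most $u+v-1$, with equality for corners. A cell of $\mu$ of type $(u,v)$ has hook length at least $u+v+1$ in $\lambda$, with equality for the maximal cells of $\mu$. Types weakly decrease upwards and to the right. Hence $s=\partial^k(\lambda)$ if and only if $u+v\le k+1$ on $s$ and $u+v\ge k$ on $\mu$. This is the first assertion.

For the second, let $\nu$ be the smallest diagram containing the types of the cells of $s$. If $(i,j)\in\mu$ and $(r_i+1,c_j+1)\in\nu$, then $s$ has a cell $(i',j')$ with $i'<i$ and $j'<j$. This is impossible, since such a cell lies in $\mu$.
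\end{proof}

\subsection{Irreducible shapes}

Let $s$ be a $\nu$-shape and $a$ a site. Let $N_a(s)$ be the number of columns of $s$ whose lowest cell has type $(u_a,v_a)$, and let $co_a(s)$ be the number of corners of that type.

\begin{defi}
The shape $s$ is \emph{irreducible} if $N_a(s)<u_a$ for every site $a$. The irreducible $\nu$-shapes form the set $IS(\nu)$. An outer site $a$ is \emph{free} if $s$ has no cell of type $(u_a,v_a)$.
\end{defi}

The number $N_a$ counts the horizontal steps of the lower border of $s$ in $H_{u_a}\cap V_{v_a}$. So for $\nu=\delta_k$ this is the definition used in \cite{Big}, and we identify $IS_k$ with $IS(\delta_k)$. An integer $i\in[k-2]$ is called a \emph{free $k$-site} there when $H_{k-i}\cap V_{i+1}$ is empty, that is, when our site $2(k-i)-1$ is free.

\begin{theo}[\cite{Big}]\label{bigeni}
There is a bijection $f\mapsto\lambda$ from $SP_{k-1}$ to $IS_k$ such that $i\in[k-2]$ is a free $k$-site of $\lambda$ exactly when $f(2i)=2i$.
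\end{theo}

This is the case $\nu=\delta_k$ of assertion (1) below. Our proof does not use it.

\begin{theo}\label{main}
For every nonempty partition $\nu$ there are explicit bijections
$$SP(\nu)\xrightarrow{\ \psi\ }EC(\nu)\xrightarrow{\ \varphi\ }IS(\nu)$$
with the following properties, where $w=\psi(g)$ and $s=\varphi(w)$.
\begin{enumerate}
\item The free sites of $s$ are the fixed points of $g$.
\item $|s|=baj(w)-inv(w)$.
\item $co_a(s)=\kappa_a(w)$ for every site $a$.
\item The conjugate of $s$ is $\varphi(\bar w)\in IS(\nu')$.
\end{enumerate}
Moreover, $\varphi$ extends to a bijection from $EC(\nu)\times\N^{n-1}$ to the set of all $\nu$-shapes, and
\begin{equation}\label{gf}
\sum_{\nu\text{-shapes }s}t^{|s|}=\frac{\sum_{w\in EC(\nu)}t^{baj(w)-inv(w)}}{\prod_{a=1}^{n-1}(1-t^{u_av_a})}.
\end{equation}
\end{theo}

For example, assertion (2) gives $P_3(t)=1+t+t^3$ and
$$P_4(t)=1+t+2t^2+t^3+3t^4+2t^5+2t^6+3t^7+t^9+t^{10}.$$

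\section{Configurations}\label{sec:conf}

\begin{defi}
A \emph{configuration} is a vector $x\in\R^n$ whose coordinates are distinct modulo $1$. The points of $x_a+\Z$ are said to \emph{carry} the letter $a$. Reading the letters along the real line gives the \emph{cycle} of $x$, and $x$ is \emph{normal} if this is a $\nu$-cycle. The \emph{gaps} of $x$ are the numbers $x_{a+1}-x_a$. We put
$$\pi_{ab}(x)=\lfloor x_b-x_a\rfloor.$$
Two configurations are \emph{equivalent} if their $\pi_{ab}$ agree for all $(a,b)\in\Gamma$.
\end{defi}

\begin{defi}\label{defD}
Let $x_1<\dots<x_n$ be an increasing configuration. Its \emph{rows} $\xi_1>\xi_2>\cdots$ are the points $x_b-m$ ($b\in E$, $m\ge1$) lying in $(x_1,x_n)$. Its \emph{columns} $\eta_1<\eta_2<\cdots$ are the points $x_a+l$ ($a\in O$, $l\ge1$) lying in $(x_1,x_n)$. We set $D(x)=\lambda/\mu$, where
$$\lambda=\{(i,j):\eta_j<\xi_i+1\},\qquad\mu=\{(i,j):\eta_j<\xi_i\}.$$
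\end{defi}

Write $I_a=(x_a,x_{a+1})$. A point of $I_a$ is a column exactly when it carries a letter of $O$ which is $\le a$. It is a row exactly when it carries a letter of $E$ which is $>a$.

\begin{rem}\label{sym}
The vector $\bar x=(-x_n,\dots,-x_1)$, regarded as a configuration for $\nu'$, has rows $-\eta_j$ and columns $-\xi_i$. So $D(\bar x)$ is the conjugate of $D(x)$. The cycle of $\bar x$ is the mirror of that of $x$, and its gaps are those of $x$ in reverse order.
\end{rem}

\begin{lem}\label{Dshape}
A row in $I_a$ has length $u_a$ in $D(x)$, and a column in $I_a$ has height $v_a$. The skew partition $D(x)$ is a $\nu$-shape of size $\sum_{(a,b)\in\Gamma}\pi_{ab}(x)$. It determines the row and column sums of the array $(\pi_{ab}(x))_{(a,b)\in\Gamma}$.
\end{lem}

\begin{proof}
The cells of a row $\xi\in I_a$ correspond to the columns in $(\xi,\xi+1)$, an interval contained in $(x_1,x_n)$. Each $c\in O$ is carried by one point of this interval, and that point is a column if and only if $x_c<\xi$. So the row has length $u_a$. Columns are treated symmetrically, and therefore $D(x)$ is skew-linked.

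Consider a cell whose row is in $I_a$ and whose column is in $I_b$. If it belongs to $D(x)$, then $a\le b$, so $(u_a,v_b)\in\nu$. If it belongs to $\mu$, then $b\le a$, so no $c$ satisfies both $u_c>u_a$ and $v_c>v_b$. Thus $D(x)$ is a $\nu$-shape.

For $a\in O$, the sum of the $\pi_{ab}$ with $(a,b)\in\Gamma$ counts the rows to the right of $x_a$, which are the rows of length at least $u_a$. Summing over $a$ gives the size. Likewise, for $b\in E$ the sum over $a$ counts the columns of height at least $v_{b-1}$.
\end{proof}

\begin{lem}\label{Dinj}
Two increasing configurations $x,y$ satisfy $D(x)=D(y)$ if and only if they are equivalent.
\end{lem}

\begin{proof}
The rows are the $x_b-m$ with $1\le m\le\pi_{1b}$, and the columns are the $x_a+l$ with $1\le l\le\pi_{an}$. Their common cell lies in $\lambda$ (respectively $\mu$) if and only if $(a,b)\in\Gamma$ and $l+m-1\le\pi_{ab}$ (respectively $l+m\le\pi_{ab}$). So the parts of $\lambda$ and $\mu$ depend only on the class of $x$.

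For the converse we use the additivity argument of discrete tomography \cite{FLRS}. If $D(x)=D(y)$, the two arrays have the same row and column sums, whence
$$\sum_{(a,b)\in\Gamma}\big(\pi_{ab}(x)-\pi_{ab}(y)\big)\big((x_b-x_a)-(y_b-y_a)\big)=0.$$
A term with $\pi_{ab}(x)\ne\pi_{ab}(y)$ would be positive, so there is none.
\end{proof}

\begin{lem}\label{Donto}
Every $\nu$-shape is $D(x)$ for some increasing configuration $x$.
\end{lem}

\begin{proof}
Let $s=\lambda/\mu$ be a $\nu$-shape with rows $R_i$ and columns $C_j$. Order them totally, following the border of $\mu$: we put $R_{i+1}<R_i$, $C_j<C_{j+1}$, and $C_j<R_i$ if and only if $(i,j)\in\mu$. Let $J(R_i)$ be the set of sites $a$ with $u_a=r_i$, and $J(C_j)$ the set of sites with $v_a=c_j$. These are intervals. They are nonempty because each row and each column contains a cell whose type is in $\nu$.

We claim that $z<z'$ implies $\min J(z)\le\max J(z')$. This is clear for two rows or two columns. If $R_i<C_j$, then $j\ge\mu_i+1$ and $(i,\mu_i+1)\in s$, so $(r_i,c_j)\in\nu$. Hence some site $a$ has $u_a\ge r_i$ and $v_a\ge c_j$, and $\min J(R_i)\le a\le\max J(C_j)$. If $C_j<R_i$, suppose that $a=\min J(C_j)$ exceeds $\max J(R_i)$. Then $v_{a-1}=c_j+1$ and $u_{a-1}=u_a>r_i$. So $(r_i+1,c_j+1)\in\nu$, which contradicts $(i,j)\in\mu$.

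By the claim, the weakly increasing function $a(z)=\max_{z'\le z}\min J(z')$ satisfies $a(z)\in J(z)$. Insert marks $M_1<\dots<M_n$ so that each $z$ lies between $M_{a(z)}$ and $M_{a(z)+1}$. Put the empty rows $R_i$ ($i>\lambda'_1$) before $M_1$, and the empty columns $C_j$ ($j>\lambda_1$) after $M_n$. We identify the resulting ordered set with $\Z$.

List the columns and the marks indexed by $O$ as $B_1<B_2<\cdots$. List the rows and the marks indexed by $E$ as $A_1>A_2>\cdots$. Exactly $\mu_i+r_i=\lambda_i$ of the $B$'s precede $R_i$, and exactly $\mu'_j+c_j=\lambda'_j$ of the $A$'s follow $C_j$. Therefore
$$B_j<R_i\iff(i,j)\in\lambda\iff C_j<A_i.$$
So the map $T$ defined by $T(B_j)=C_j$ and $T(R_i)=A_i$ is increasing. It satisfies $T(z)>z$, because $B_1=M_1$ and $A_1=M_n$. By linear interpolation it extends to an increasing homeomorphism of $\R$ with $T(z)>z$. There is then an increasing homeomorphism $\theta$ of $\R$ with $\theta\circ T=\theta+1$: map $[0,T(0)]$ linearly onto $[0,1]$ and extend by this equation.

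Put $x_a=\theta(M_a)$. Iterating $T^{-1}$ from a column leads to a mark indexed by $O$, and iterating $T$ from a row leads to a mark indexed by $E$. Hence the rows and columns of $x$ are $\xi_i=\theta(R_i)$ and $\eta_j=\theta(C_j)$, for nonempty $R_i$ and $C_j$. Since $\xi_i+1=\theta(A_i)$, the formulas of Definition \ref{defD} return $\lambda$ and $\mu$. All the inequalities involved are strict, so a small perturbation makes the $x_a$ distinct modulo $1$ without changing $D(x)$.
\end{proof}

\begin{lem}\label{normal}
Every configuration $x$ is equivalent to a normal configuration. If $x^*$ is normal and equivalent to $x$, then $\pi_{ab}(x)\le\pi_{ab}(x^*)$ for all $a<b$.
\end{lem}

\begin{proof}
Write $a\prec b$ if $a<b$ and $(a,b)\notin\Gamma$. This relation is transitive, since $a<b<c$ and $(a,c)\in\Gamma$ force $(a,b)\in\Gamma$ or $(b,c)\in\Gamma$. A configuration is normal if and only if no letter $b$ is immediately followed by a letter $a\prec b$.

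The graph $\Gamma$ is connected, so the integer $\sum_{a<b}\pi_{ab}$ is bounded on the class of $x$. Take a configuration of the class which maximizes it. If $b$ were followed by $a\prec b$, we could move the points carrying $b$ just past those carrying $a$. This would increase $\pi_{ab}$ by $1$ and change no other term. So the maximizer is normal.

For the second assertion, index the points by $[n]\times\Z$, so that $x$ and $x^*$ give two total orders on one set. Two points on which these orders disagree have distinct letters that are comparable for $\prec$. Call $(p,q)$ \emph{bad} if $p$ precedes $q$ for $x^*$, follows $q$ for $x$, and carries the larger letter. A failure of the assertion gives a bad pair. Choose a bad pair with the fewest points between $p$ and $q$ for $x^*$, and let $b\succ a$ be the letters of $p$ and $q$.

Consider a point between them for $x^*$, with letter $c$. For $x$, it precedes $p$ or follows $q$. By minimality, $c\succ b$ in the first case and $c\prec a$ in the second. So, on the way from $p$ to $q$ in $x^*$, some letter $\succeq b$ is immediately followed by a letter $\preceq a$. This contradicts normality.
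\end{proof}

\begin{prop}\label{param}
For $w\in EC(\nu)$ and $m\in\N^{n-1}$, define $x(w,m)$ by
$$x_a=\frac{w^{-1}(a)}{n}+\sum_{c<a}\big(m_c+\chi_{c,c+1}(w)\big).$$
Then $(w,m)\mapsto D(x(w,m))$ is a bijection onto the set of $\nu$-shapes, and
$$|D(x(w,m))|=baj(w)-inv(w)+\sum_a m_au_av_a.$$
\end{prop}

\begin{proof}
The configuration $x(w,m)$ is increasing, has cycle $w$, and has $\pi_{a,a+1}=m_a$. Any configuration with cycle $w$ satisfies $\pi_{ab}=\pi_{1b}-\pi_{1a}-\chi_{ab}(w)$ for $a<b$, and hence
\begin{equation}\label{piab}
\pi_{ab}=\sum_{c=a}^{b-1}\big(\pi_{c,c+1}+\chi_{c,c+1}(w)\big)-\chi_{ab}(w).
\end{equation}
By these two relations, knowing all the $\pi_{ab}$ with $a<b$ is the same as knowing the cycle and the $\pi_{c,c+1}$.

By Lemmas \ref{Dshape}--\ref{Donto}, the $\nu$-shapes correspond to the classes that contain an increasing configuration. By Lemma \ref{normal}, such a class contains normal configurations, which are increasing and all have the same $\pi_{ab}$ for $a<b$. This gives the bijection. The size is the sum of \eqref{piab} over $\Gamma$, and exactly $u_cv_c$ pairs $(a,b)\in\Gamma$ satisfy $a\le c<b$.
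\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Algorithm $\psi:SP(\nu)\to EC(\nu)$}

\begin{defi}
Let $g\in SP(\nu)$, and start from the word $1$. For $b=2,\dots,n$, cut the current word into blocks just before each letter of $O$, and insert $b$ at the end of the block that begins with $g(b)$. The final word is $\psi(g)$.
\end{defi}

\begin{prop}\label{psi}
The map $\psi$ is a bijection from $SP(\nu)$ to $EC(\nu)$. An outer site $a$ is a fixed point of $g$ if and only if $a+1$ immediately follows $a$ in $\psi(g)$.
\end{prop}

\begin{proof}
Let $W_b$ be the set of permutations of $[b]$ that begin with $1$ and in which each letter of $E$ is preceded by a smaller letter. The words of $W_b$ are obtained from those of $W_{b-1}$ by inserting $b$ anywhere except at the beginning or just before a letter of $E$. The allowed places are the ends of the blocks. So the algorithm is a bijection from the set of all maps $g:\{2,\dots,n\}\to O$ with $g(b)<b$ onto $W_n$.

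When a letter $a\in O$ appears, it forms a block by itself, and it is last or followed by a smaller letter. This remains so until a letter $b$ with $g(b)=a$ is inserted. From then on, $a$ is followed by a larger letter. Hence the final word is a $\nu$-cycle if and only if $g$ is surjective.

If $a$ is an outer site, then $a+1$ is inserted right after $a$ if and only if $g(a+1)=a$. Since $a+1\in E$, its predecessor never changes afterwards.
\end{proof}

\subsection{Algorithm $\varphi:EC(\nu)\to IS(\nu)$}

\begin{defi}
For $w\in EC(\nu)$, we set $\varphi(w)=D(x(w,0))$.
\end{defi}

\begin{prop}\label{phi}
The map $\varphi$ is a bijection from $EC(\nu)$ to $IS(\nu)$, and $co_a(\varphi(w))=\kappa_a(w)$ for every site $a$.
\end{prop}

For example, let $k=5$ and $f=(4,2,6,6,8,6,8,8)\in SP_4$. Then $(g(2),\dots,g(10))=(1,1,3,1,3,3,7,5,9)$, and
$$w=1\ 2\ 5\ 9\ 10\ 3\ 4\ 6\ 7\ 8,\qquad 10\,x(w,0)=(1,2,6,7,13,18,19,20,24,25).$$
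On the same scale, the rows are $15,10,8,5$ and the columns are $11,16,21,23$. So $\varphi(w)=(4,2,2,1)/(1)$. Its size is $8=baj(w)-inv(w)=10-2$. Its free $5$-sites are $1$ and $3$, in agreement with $f(2)=2$ and $f(6)=6$.

In the next two lemmas, $x$ is increasing and normal, and $s=D(x)$. Note that the lowest cell of a column $\eta$ lies in the largest row smaller than $\eta$. Symmetrically, the leftmost cell of a row $\xi$ lies in the smallest column larger than $\xi$.

\begin{lem}\label{locate}
A column whose lowest cell has type $(u_a,v_a)$ lies in $I_a$. So does a row whose leftmost cell has this type.
\end{lem}

\begin{proof}
Let the column be $\eta\in I_b$, and let $\xi\in I_c$ be the largest row smaller than $\eta$. Then $c\le b$, $u_c=u_a$ and $v_b=v_a$. If $b<a$, we get $(u_b,v_b)=(u_a,v_a)$, which is impossible.

Suppose that $b>a$. Then $a+1,\dots,b\in O$, so $c\le a$ and there is no row in $(x_b,\eta)$. Move to the right from $x_b$. By normality, the letters increase until a letter of $E$ is met. These letters exceed $b$, whereas $\eta$ carries a letter $\le b$. So this letter of $E$ is met before $\eta$, at a point which is a row. This contradiction shows that $b=a$. The assertion on rows follows by Remark \ref{sym}.
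\end{proof}

\begin{lem}\label{irr}
We have $N_a(s)<u_a$ if and only if $x_{a+1}-x_a<1$.
\end{lem}

\begin{proof}
Suppose that $x_{a+1}-x_a>1$, and move to the right from $x_{a+1}-1$. The letters increase from $a+1$ until a letter of $E$ is met, possibly at once. Hence the first row or column in $[x_{a+1}-1,x_{a+1})$ is a row. This interval lies in $I_a$ and contains $u_a$ columns, and the lowest cell of each of them has type $(u_a,v_a)$.

Suppose that $x_{a+1}-x_a<1$, and move backwards in the cycle from $a$. The letters decrease until a letter $c\in O$ is met, possibly $c=a$. As $a+1$ is not met on the way, no point of $I_a$ carries $c$. So $I_a$ contains fewer than $u_a$ columns, and Lemma \ref{locate} gives $N_a(s)<u_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phi}]
By Lemma \ref{irr}, the shape $D(x(w,m))$ is irreducible if and only if $m=0$. So $\varphi$ is a bijection by Proposition \ref{param}.

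A corner is a pair made of a row $\xi$ and a column $\eta>\xi$ with no row or column between them. By Lemma \ref{locate}, it has type $(u_a,v_a)$ if and only if $\xi,\eta\in I_a$. For $x=x(w,0)$, the points of $[x_a,x_{a+1}]$ carry the letters of the cycle from $a$ to $a+1$. A step from a letter $>a$ to a letter $\le a$ is a descent. It therefore goes from $E$ to $O$, hence from a row to a column, and gives a corner. Conversely, such a step occurs between any row of $I_a$ and any later column of $I_a$. So every corner of type $(u_a,v_a)$ arises in this way.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Propositions \ref{psi} and \ref{phi} give the two bijections and assertion (3). Assertion (2) and Formula \eqref{gf} follow from Proposition \ref{param}, and assertion (4) from Remark \ref{sym}.

Let $a$ be an outer site. Every cell of $s$ has a corner weakly below it and to its left, and $(u_a,v_a)$ is maximal in $\nu$. So $a$ is free if and only if $co_a(s)=0$, that is, $\kappa_a(w)=0$. Now $a$ is followed by a letter $>a$, and $a+1$ is preceded by a letter $\le a$. Hence $\kappa_a(w)=0$ if and only if $a+1$ immediately follows $a$. Proposition \ref{psi} then gives assertion (1).\qed

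\section{Extensions}\label{sec:ext}

\subsection{The distribution of the corners}\label{sec:corners}

A \emph{$\nu$-path} is a sequence of integers $h=(h_0,\dots,h_n)$, positive except for $h_0=h_n=0$, such that $h_a-h_{a-1}\in\{0,1\}$ for $a\in O$ and $h_a-h_{a-1}\in\{0,-1\}$ for $a\in E$.

\begin{theo}\label{corners}
For every $\kappa\in\N^{n-1}$, the number of $s\in IS(\nu)$ with $co_a(s)=\kappa_a$ at all sites is the number of $\nu$-paths with $h_a>\kappa_a$ at all sites.
\end{theo}

\begin{proof}
We use the construction of Fran\c con and Viennot \cite{FV}, which was applied to $EC(\delta_k)$ in \cite{LY}. A \emph{system} on $[a]$ is a set of nonempty words, called \emph{runs}, which use each letter of $[a]$ once, begin with letters of $O$, and have descents only from $E$ to $O$. Given a $\nu$-cycle and a site $a$, replace each maximal factor of letters $>a$ by a slot $\circ$. What remains, the \emph{stage} $a$, is a cyclically ordered system on $[a]$. Let $h_a$ be its number of runs, which is also its number of slots.

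The stage $1$ is $1\,\circ$. Every cyclically ordered system on $[a+1]$ arises exactly once from one on $[a]$, by replacing a slot
$$\text{by }\circ(a+1)\,\circ\text{ or }(a+1)\,\circ\ \text{ if }a+1\in O,\qquad\text{by }(a+1)\,\circ\text{ or }(a+1)\ \text{ if }a+1\in E,$$
in such a way that some slot remains. The letter $n$ fills the last slot. The slot receiving $a+1$ is the $(\kappa_a(w)+1)$-th one after the letter $a$. So $w\mapsto(h,\kappa(w))$ is a bijection from $EC(\nu)$ onto the pairs made of a $\nu$-path $h$ and a vector $\kappa$ with $0\le\kappa_a<h_a$. We conclude by Theorem \ref{main}(3).
\end{proof}

From now on $\nu=\delta_k$. For $\lambda\in IS_k$, let $fr(\lambda)$ be the number of free $k$-sites, $\alpha(\lambda)$ the number of cells of hook length $k$, and $\beta(\lambda)$ the number of corners of $\partial^k(\lambda)$ of hook length $k-1$.

\begin{theo}\label{cf}
Let $\omega_{2h-1}=y+p+\dots+p^{h-1}$ and $\omega_{2h}=1+q+\dots+q^{h-1}$. Then
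$$1+\sum_{k\ge2}z^{k-1}\sum_{\lambda\in IS_k}y^{fr(\lambda)+1}p^{\alpha(\lambda)}q^{\beta(\lambda)}
=\cfrac{1}{1-\cfrac{\omega_1\omega_2z}{1-\cfrac{\omega_2\omega_3z}{1-\cfrac{\omega_3\omega_4z}{1-\cdots}}}}.$$
\end{theo}

\begin{proof}
A cell of hook length $k$ is a corner. So $\alpha$ and $\beta$ are the sums of the $co_a$ over the odd and the even sites respectively, and $fr+2$ is the number of odd sites with $co_a=0$. Put $H_a=2h_a-1$ for odd $a$ and $H_a=2h_a$ for even $a$. This turns $\delta_k$-paths into the positive sequences $H_1,\dots,H_{2k-1}$ with steps $\pm1$ that begin and end at $1$. By Theorem \ref{corners}, the coefficient of $z^{k-1}$ on the left is $\sum_H\prod_{a=2}^{2k-1}\omega_{H_a}$. A rise from $i$ to $i+1$ and its matching fall contribute $\omega_i\omega_{i+1}$. The first-return decomposition \cite{Fla} now gives the continued fraction.
\end{proof}

For $y=p=q=1$ this is the classical continued fraction of the Genocchi numbers.

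\subsection{Self-conjugate irreducible $k$-shapes}

\begin{theo}
The numbers $\sigma_k=1,1,3,7,29,105,563,2759,\dots$ of self-conjugate irreducible $k$-shapes are given by
$$\sum_{k\ge1}\sigma_kz^k=\sum_{m\ge1}\frac{2^{m-1}\,m!\,(m-1)!\,z^{2m-1}(1+mz)}{(1+z^2)(1+4z^2)\cdots(1+m^2z^2)}.$$
\end{theo}

\begin{proof}
By Theorem \ref{main}(4), we must count the $\delta_k$-cycles equal to their mirror. Cut such a cycle into its $h=h_k$ maximal factors of letters $\le k$ and its $h$ maximal factors of letters $>k$. The mirror acts on these $2h$ factors as a reflection fixing none of them. So the cycle can be written in exactly two ways as $S_1\cdots S_h\bar S_h\cdots\bar S_1$.

Conversely, take a system of $h$ runs on $[k]$, order the runs, and replace every other run by its mirror. This can be done in $2\cdot h!$ ways, and each resulting sequence $S_1,\dots,S_h$ gives a $\delta_k$-cycle equal to its mirror. Thus a system gives $h!$ such cycles, while it has $(h-1)!$ cyclic orders.

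Let $A_a(y)=\sum h_1\cdots h_a\,y^{h_a}$, summed over the positive sequences with $h_1=1$ that obey the step conditions of a path. By the proof of Theorem \ref{corners}, we get $\sigma_k=A_k(1)$. We have $A_1=y$ and
$$A_{2i}=y\frac{d}{dy}\big((1+y^{-1})A_{2i-1}\big),\qquad A_{2i+1}=y\frac{d}{dy}\big((1+y)A_{2i}\big).$$
These two operators send $e_m=y(1+y)^{m-1}$ to $me_m$ and to $(m+1)e_{m+1}-me_m$ respectively. If $A_{2i-1}=\sum_mc_{i,m}e_m$, it follows that $A_{2i}=\sum_mmc_{i,m}e_m$ and $c_{i+1,m}=m(m-1)c_{i,m-1}-m^2c_{i,m}$. Therefore
$$\sum_{i\ge1}c_{i,m}z^{2i-1}=\frac{m!\,(m-1)!\,z^{2m-1}}{\prod_{j=1}^m(1+j^2z^2)}.$$
It remains to use $e_m(1)=2^{m-1}$.
\end{proof}

\subsection{The largest irreducible $k$-shape}

\begin{theo}
The polynomial $P_k(t)$ is monic of degree $\lfloor k(k-1)(2k-3)/6\rfloor$.
\end{theo}

\begin{proof}
The pairs $(a,b)\in\Gamma$ correspond to the pairs $(a,\bar b)$ of odd positive integers with $a+\bar b\le2k$. Put
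$$M_{ab}=\max\{r+r':r,r'\in\N,\ 2^ra+2^{r'}\bar b\le2k\}.$$
We shall prove that $x=x(w,0)$ satisfies
\begin{equation}\label{bound}
\pi_{ab}(x)\le b-a-1-M_{ab}\qquad\text{for all }(a,b)\in\Gamma
\end{equation}
for every $\delta_k$-cycle $w$, and that some $w$ gives equality throughout. By Lemmas \ref{Dshape} and \ref{Dinj}, there is then a unique largest irreducible $k$-shape, of size $2\binom{k+1}{3}-\sum_\Gamma M_{ab}$.

The substitution $y_a=a-x_a$ reverses the cycle and gives $\pi_{ab}(x)+\pi_{ab}(y)=b-a-1$. Call an increasing configuration $y$ \emph{rigid} if each interval $(y_{2i},y_{2i+1})$, $i\in[k-1]$, contains a column $\gamma_i$ and a row $\rho_i>\gamma_i$.

\emph{The upper bound.} If $x=x(w,0)$, then $y$ is increasing. In its cycle, even letters are followed by smaller letters and odd letters are preceded by larger ones. To the right of $y_{2i}$, the letters therefore decrease until a column is met. To the left of $y_{2i+1}$, they increase until a row is met. These two stretches are disjoint, so $y$ is rigid.

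Let $a=2j-1$. The interval $(y_a,y_a+1)$ contains at most $j-1$ columns, so it cannot contain all of $\gamma_j,\dots,\gamma_{2j-1}$. Thus $\gamma_a\ge y_a+1$ if $a<k$. Similarly $(\gamma_i,\gamma_i+1)$ contains at most $i-1$ columns, so $\gamma_{2i}\ge\gamma_i+1$ if $2i<k$. Together with $y_a<\gamma_j$ and Remark \ref{sym}, this gives
$$y_a+r\le\gamma_i\ \text{ for }i=\lceil2^{r-1}a\rceil,\qquad\rho_{i'}\le y_b-r'\ \text{ for }i'=k-\lceil2^{r'-1}\bar b\rceil,$$
whenever these indices lie in $[k-1]$. If $2^ra+2^{r'}\bar b\le2k$ and $r+r'\ge1$, then $1\le i\le i'\le k-1$, so $y_b-y_a>r+r'$. This proves \eqref{bound}.

\emph{Equality.} The map $T(p)=\min(2p,k+p/2)$ is an increasing homeomorphism of $(0,2k)$ with $T(p)>p$. It equals $2p$ for $p\le2k/3$, and the reflection $p\mapsto2k-p$ conjugates it to its inverse. Choose an increasing homeomorphism $\theta:(0,2k)\to\R$ with $\theta\circ T=\theta+1$. For a small $\varepsilon>0$, put
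$$y_a=\theta(2\lceil a/2\rceil-1)+a\varepsilon.$$
For $(a,b)\in\Gamma$, the integer $\pi_{ab}(y)$ is the largest $m$ with $T^m(a)\le b-1=2k-\bar b$. Since $T^m(a)=2k-2^{-r'}(2k-2^ra)$ for some $r+r'=m$, we get $\pi_{ab}(y)\le M_{ab}$.

We check that $y$ is rigid. It suffices to find, for each $i\in[k-1]$, numbers $2i-1<\gamma\le\rho<2i+1$ such that $\gamma$ is a forward iterate and $\rho$ a backward iterate of an odd integer; if $\gamma=\rho$, the terms $a\varepsilon$ put the column before the row. By the reflection we may assume $i\le k/2$. The number $2i$ is a forward iterate of its odd part whenever $i\le2k/3$, so we take $\gamma=2i$. If $i\ge k/3$, the reflection shows that we can take $\rho=2i$ as well. If $i<k/3$, then $T(2i)=4i$ and $T(2i+1)>4i+1$, and we take $\rho=T^{-1}(4i+1)$.

Now let $x^*$ be a normal configuration equivalent to $(a-y_a)_a$, and put $y^*_a=a-x^*_a$. Then $y^*$ is equivalent to $y$. Each of the inequalities $y_{2i-1}<y_{2i}$ and $y_{2i}<\gamma_i<\rho_i<y_{2i+1}$ compares two points whose letters form a pair of $\Gamma$. So they persist in $y^*$, which is therefore increasing. Hence all the gaps of $x^*$ are less than $1$. By adding integers to the coordinates we can bring the gaps into $(0,1)$ without decreasing any of them. The cycle $w$ of $x^*$ thus gives equality in \eqref{bound}.

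\emph{The size.} The sum $d_k=\sum_\Gamma M_{ab}$ counts the triples $(a,b,m)$ with $m\ge1$ and $\min_{r+r'=m}(2^ra+2^{r'}\bar b)\le2k$. The quantity minimized is convex in $r$. So, writing $(A,B)=(2^ra,2^{r'}\bar b)$, the smallest minimizer $r$ is characterized by
$$A<2B\ \text{ if $A$ is even},\qquad B\le2A\ \text{ if $B$ is even}.$$
Thus $d_k$ counts the pairs of positive integers, not both odd, which satisfy these conditions and $A+B\le2k$. Counting those with $A+B\in\{2k-1,2k\}$ gives
$$d_k-d_{k-1}=\Big\lceil\frac{2k}3\Big\rceil-\Big\lceil\frac k3\Big\rceil+\Big\lfloor\frac{2k-2}3\Big\rfloor+\Big\lfloor\frac{2k-1}3\Big\rfloor=\Big\lfloor\frac{5k-4}3\Big\rfloor.$$
As $d_1=0$, we obtain $d_k=\lceil5k(k-1)/6\rceil$, and $2\binom{k+1}3-d_k$ is the stated degree.
\end{proof}

\subsection{The size of a random irreducible $k$-shape}

\begin{theo}
Let $S_k=|\partial^k(\lambda)|$, where $\lambda$ is uniform in $IS_k$. As $k\to\infty$, the variable
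$$\frac{S_k-k^3/6}{\sqrt{k^5/180}}$$
converges in law to a standard normal variable.
\end{theo}

\begin{proof}
We sample $\lambda$ through Subsection \ref{sec:corners}. Choose a $\delta_k$-path $h$ with probability proportional to $h_1\cdots h_{2k-1}$. Independently, choose independent uniform variables $U_a\in[0,1)$, and put $\kappa_a=\lfloor h_aU_a\rfloor$. Let $Z_a$ be the number of odd letters $\le a$ met strictly between $a$ and $a+1$ in the cycle. This is the number of columns in $I_a$, so $S_k=\sum_av_aZ_a$. Put $\Delta_a=Z_a-u_aU_a$. We shall show that
\begin{equation}\label{approx}
\Ex\Big|\sum_av_a\Delta_a\Big|=O(k^2).
\end{equation}
This suffices by Lindeberg's theorem. Indeed $\sum_au_av_aU_a$ has mean $k^3/6+O(k^2)$, variance $\frac1{12}\sum_a(u_av_a)^2\sim k^5/180$, and independent terms of size $O(k^2)$. All implied constants below are absolute.

\emph{The number of runs.} Let $\ell_a=\min(u_a,v_a)$, and let $L_a(j)$ be the number of systems of $j$ runs on $[a]$. Cutting a run just before a noninitial odd letter shows that $(u_a-j)L_a(j)\le j(j+1)L_a(j+1)$. The mirrors of the maximal factors of letters $>a$ form a system on $[2k-a]$, a set with $v_a$ odd letters. So the number of cycles with $h_a=j$ is $j!\,(j-1)!\,L_a(j)L_{2k-a}(j)$. For $1\le j\le\ell_a/3$ we deduce
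$$\Pb(h_a=j+1)\ge\frac{(\ell_a-j)^2}{j(j+1)}\,\Pb(h_a=j)\ge2\,\Pb(h_a=j).$$
Hence $\Pb(h_a\le\ell_a/6)=O(2^{-\ell_a/6})$, and
\begin{equation}\label{hinv}
\Ex\,h_a^{-2}=O(\ell_a^{-2}).
\end{equation}

\emph{The lengths of the runs.} The system at stage $a$ determines $h_1,\dots,h_a$, whatever its cyclic order. So, given $h$ and this system, the cyclic order of the runs is uniform, and the slot receiving $a+1$ is uniform. Let $Q_a$ be the sum of the squares of the lengths of the runs. The letter $a+1$ creates a run, extends a uniformly chosen run, or joins a uniformly chosen pair of distinct runs. As $h_a\le a$, in each case $\Ex(Q_{a+1}-Q_a\mid h)=O(a^2/h_a^2)$. For $c\le a$ we have $c/\ell_c\le2k/v_a$, so \eqref{hinv} gives $\Ex\,Q_a=O(k^3/v_a^2)$.

\emph{The second moment of $\Delta_a$.} Condition on $h$, on the system at stage $a$, and on $U_a$. If $h_a=1$, then $\Delta_a^2\le a^2=Q_a$. Otherwise, let $o\le\sqrt{Q_a}$ be the number of odd letters in the run containing $a$. Up to an error of at most $o$, the variable $Z_a$ counts the odd letters in $\kappa_a$ runs drawn without replacement from the other $h_a-1$. This count has variance at most $Q_a$ and mean $(u_a-o)\kappa_a/(h_a-1)$. Moreover $|\kappa_a/(h_a-1)-U_a|\le1/h_a$ and $u_a^2/h_a^2\le Q_a$. Therefore
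\begin{equation}\label{second}
v_a^2\,\Ex\,\Delta_a^2=O(v_a^2\,\Ex\,Q_a)=O(k^3).
\end{equation}

\emph{Cancellation.} Let $\Delta'_a=\Ex(\Delta_a\mid h,U_1,\dots,U_{a-2})$. For $a\ge2$, the conditioning determines the stage $a-1$. Let $i$ and $j$ be the slots of that stage into which $a$ and $a+1$ fall. Each pair with $i\ne j$ has probability $1/(h_{a-1}h_a)$, and the event $i=j$ has probability at most $2/h_a$. For $i\ne j$, the values of $Z_a$ at $(i,j)$ and at $(j,i)$ add up to $u_{a-1}$. Since $h_a\le u_a$, it follows that $\Delta'_a=O(u_a/h_a)$, and this also holds for $a=1$. By \eqref{hinv},
$$\Ex\sum_av_a|\Delta'_a|=O\Big(\sum_a\frac{u_av_a}{\ell_a}\Big)=O(k^2).$$
Finally, $\Delta_a$ is a function of $h,U_1,\dots,U_a$. So $\Delta_a-\Delta'_a$ and $\Delta_b-\Delta'_b$ are orthogonal when $|a-b|\ge2$, and \eqref{second} gives
$$\Ex\Big(\sum_av_a(\Delta_a-\Delta'_a)\Big)^2\le3\sum_av_a^2\,\Ex\,\Delta_a^2=O(k^4).$$
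The last two estimates prove \eqref{approx}.
\end{proof}

\end{document}
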